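\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}{\operatorname{fl}}

\title{Counting the Perfect Points of Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}

\noindent
M.~H.~Mertens computes the automorphism group of a hyperbolic lattice from a graph of perfect points, which he shows to be finite. We prove that in every rank $n\geq3$ the size of this graph is asymptotic to a constant times the covolume of the group, with a power saving, and that the ratio of the two is $n^{\Theta(n)}$ for large $n$, uniformly over all lattices.

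\section{Introduction}

Voronoi's enumeration of perfect quadratic forms \cite{Vor} is a walk through a graph which is finite modulo a group. Koecher \cite{Koe} and Opgenorth \cite{Opg} carried the method over to more general cones, and Mertens \cite{Mer} applied it to an integral hyperbolic lattice $L$. His main theorem \cite[Section 3.4]{Mer} says that the residue class graph $\Gamma_D/\Omega$ of perfect points is finite, where $\Omega$ is the reduced automorphism group of $L$. Hence his algorithm for generators of $\Aut(L)$ terminates. The proof gives no bound, and an a priori estimate is left open in \cite[Section 4.1]{Mer}.

Our aim is to determine the size of this graph. Let $p(L)$ and $e(L)$ be the numbers of its vertices and directed edges, and let $v(L)$ be the covolume of $\Omega$ in hyperbolic space. We show that for every rank $n\geq 3$ there are $c_n,c_n',\delta_n>0$ with
\begin{equation}\label{eqAsym}
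p(L)=c_nv(L)+O_n\big(v(L)^{1-\delta_n}\big),\qquad e(L)=c'_nv(L)+O_n\big(v(L)^{1-\delta_n}\big)
\end{equation}
(Theorem \ref{theoAsym}). Moreover there is one absolute constant $C$ such that
\begin{equation}\label{eqUnif}
C^{-n}n^{n/2}\,v(L)\leq p(L)\leq e(L)\leq n^{Cn}\,v(L)
\end{equation}
for all hyperbolic lattices of all ranks $n\geq3$ (Theorem \ref{theoUnif}). Nothing is assumed about the discriminant or about isotropy. Both statements fail in rank $2$. We do not evaluate $c_n$ in closed form, and we do not determine the best exponents in \eqref{eqUnif}.

Related results concern the group rather than the graph. Gelander \cite{Gel} bounds the minimal number of generators linearly in the covolume, and Li and Margulis \cite{LM} give generators of polynomial height. Further algorithms are found in \cite{BCNS,DH}. For positive definite perfect forms, volume arguments give upper bounds \cite{vW,dlT} and, for binary Hermitian forms, a lower bound \cite{STY}. We know of no earlier estimate for $\Gamma_D/\Omega$.

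Closest in method is the work of B\'ar\'any and Larman \cite{BL} on the integer hull of a ball, from which we take the combination of flatness with Andrews' theorem. Averaging the faces of such hulls over a space of lattices goes back to Kontsevich and Suhov \cite{KS}. The main difficulty here is that arbitrarily many perfect points may lie in a unit ball, so that equidistribution alone gives no upper bound. We charge each such cluster to a distant region of large volume, its shadow, and control the overlaps of the shadows.

Section \ref{secPre} collects the definitions and the results we quote. Section \ref{secHyp} contains the proofs of \eqref{eqAsym} and \eqref{eqUnif}. In Section \ref{secPer} we deduce a running time bound, quantify the gain from the Watson process and give examples.

\paragraph*{Notation}
Let $L$ be an integral lattice of signature $(n-1,-1)$ with $n\geq3$, and put $\V=\R\otimes L$. We divide its form by $|\det L|^{1/n}$ and call the result $\Phi$, so that $\Phi$ has determinant $-1$. The dual lattice $L^\#$ is taken with respect to $\Phi$, and $\sigma:=-\Phi$. Let $\calC$ be one component of $\{\sigma(x,x)>0\}$, and let $\Omega$ be its stabilizer in $\Aut(L)$. Hyperbolic space is $\HH=\{x\in\calC\mid\sigma(x,x)=1\}$, with $\cosh\dist(x,y)=\sigma(x,y)$, and $v=v(L)=\vol(\HH/\Omega)$.

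The letter $C$ denotes absolute constants. We write
\[X\lesssim Y\ \text{ for }\ X\leq n^{C}Y,\qquad X\ll Y\ \text{ for }\ X\leq n^{Cn}Y.\]
Successive minima are denoted by $\lambda_1,\lambda_2,\dots$.

\section{Preliminaries}\label{secPre}

If the two dual cones of \cite{Mer} are identified by means of $\sigma$, the admissible set used there becomes $D=L^\#\cap\overline\calC\setminus\{0\}$. For $x\in\HH$ let $\mu(x)=\min_{d\in D}\sigma(x,d)$, and let $M(x)$ be the set of $d\in D$ attaining the minimum. The point $x$ is \emph{perfect} if $M(x)$ spans $\V$. Let $P\subset\HH$ be the set of perfect points. For $x\in P$ the polytope $F_x=\conv M(x)$ has dimension $n-1$.

The cones over the $F_x$ cover $\calC$ and meet face to face, and their adjacency graph $\Gamma_D$ is connected (\cite[Theorem 1.9]{Opg}, \cite[Section 3.2]{Mer}). Since $n\geq3$, no facet of $F_x$ lies in $\partial\calC$. So the neighbours of $x$ correspond to the facets of $F_x$. We have $p(L)=|P/\Omega|$, and $e(L)$ is the number of orbits of ordered pairs of neighbours. By Minkowski's bound for finite subgroups of $\mathrm{GL}_n(\Z)$, the stabilizers satisfy $|\Omega_x|\ll1$.

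Each $x\in\HH$ defines a Euclidean norm by $|u|_x^2=\Phi(u,u)+2\Phi(u,x)^2$. If $\dist(x,y)=t$, the norms at $x$ and $y$ differ by a map with singular values $e^t,1,\dots,1,e^{-t}$. For $u,u'\in\V$ and $d\in\overline\calC$ we have
\begin{gather*}
|\Phi(u,u')|\leq|u|_x|u'|_x,\qquad |u|_y\leq2\sigma(x,y)|u|_x,\\
|d|_x\leq\sqrt2\,\sigma(x,d),\qquad \sigma(y,d)\leq2\sigma(x,y)\sigma(x,d).
\end{gather*}
With the norm $|\cdot|_x$, the lattices $L$ and $L^\#$ become Euclidean lattices $L_x$ and $L_x^\#$ of covolume $1$, each isometric to the dual of the other. If $o\in\HH$ and $\rho o\in F_x$, then $\rho=\sigma(o,\rho o)\geq\mu(o)$. Thus for $o$ in the cone over $F_x$,
\begin{equation}\label{eqCone}
\mu(x)\geq\sigma(x,o)\mu(o)\geq\sigma(x,o)\lambda_1(L_o^\#)/\sqrt2.
\end{equation}
By \emph{transference} we mean the theorem of \cite{Ban}: the covering radius of a $k$-dimensional lattice, multiplied by $\lambda_1$ of its dual, is at most $k/2$.

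Let $X_n$ be the space of lattices of covolume $1$ in a fixed Lorentzian space with a base point in $\HH$, and let $m$ be its Haar probability measure. A pair $(L,o)$ with $o\in\HH$ defines a point of $X_n$ up to the group $\mathrm{O}(n-1)$. For $\mathrm{O}(n-1)$-invariant $\varphi$ put
\[m_L(\varphi)=\frac1v\int_{\HH/\Omega}\varphi(L,o)\,do.\]
This is the average of $\varphi$ over a closed orbit of $\mathrm{SO}(n-1,1)^\circ$, a maximal connected subgroup of $\mathrm{SL}_n(\R)$. For fixed $n$ the volume of the orbit is comparable to $v$.

\begin{theorem}[Einsiedler, Margulis, Venkatesh]\label{theoEMV}
There are $\delta,\kappa>0$, depending only on $n$, with the following property. Let $0<\eta<1/2$, and let $\varphi\geq0$ be a bounded Borel function which vanishes on lattices with $\lambda_1<\eta$. Let $\varphi^+$ and $\varphi^-$ be the supremum and infimum of its translates by the $\eta$-ball about the identity of $\mathrm{SL}_n(\R)$. Then
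\[m(\varphi^-)-E\leq m_L(\varphi)\leq m(\varphi^+)+E,\qquad E=O_n(\eta^{-\kappa}v^{-\delta}\|\varphi\|_\infty).\]
\end{theorem}

Indeed, \cite[Theorem 1.3]{EMV} bounds $|m_L(f)-m(f)|$ for $f\in C_c^\infty(X_n)$ by $O_n(v^{-\delta})$ times a Sobolev norm. The form above follows by convolution with a bump function.

\begin{theorem}[Eskin, Margulis, Mozes]\label{theoEMM}
Let $n\geq4$, and let $N(L,o)$ be the number of $z\in L$ with $|z|_o\leq24n$. Then $m_L(N^{3/2})=O_n(1)$.
\end{theorem}

By \cite[Lemma 3.1, Theorem 3.2]{EMM}, the averages of $N^{3/2}$ over all spheres about $o$ are bounded, uniformly for $(L,o)$ in a compact set. All our orbits meet one compact set (see \cite[Section 3]{EMV}), and large spheres equidistribute in $\HH/\Omega$ \cite{EM}. This gives the form above.

We also use the \emph{mean value formula} of Siegel and Rogers \cite{Rog}. For $j<n$, the $m$-average of the number of linearly independent $j$-tuples of lattice vectors in a set is the volume of that set. Note that for a fixed non-degenerate quadratic form $q$ in $n\geq3$ variables, the set $\{|u|\leq R,\ |q(u)-c|\leq\eps\}$ has volume $O(R^{n-2}\eps)$.

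The last result is the value of Siegel's theta integral on the imaginary axis.

\begin{theorem}[Siegel \cite{Sie}]\label{theoSiegel}
Let $n\geq5$, and choose $\Delta>0$ such that $\Delta\Phi$ is even on $L$. For $r\in\Q$ let $\gamma(r)$ be the mean of the periodic function $\exp(\pi ir\Delta\Phi(z,z))$ on $L$. Then for $t>0$
\[\frac1v\int_{\HH/\Omega}\sum_{0\neq z\in L}e^{-\pi t|z|_o^2}\,do=\sum_{r\in\Q}\epsilon(r,t)\gamma(r)(t^2+\Delta^2r^2)^{-n/4},\]
where the factors $\epsilon(r,t)$ have modulus $1$.
\end{theorem}

\section{Hyperbolic Lattices}\label{secHyp}

\subsection{Flags of Lattice Polytopes}

A \emph{flag} of a $k$-polytope $Q$ is a chain of faces $E_0\subset\dots\subset E_{k-1}$ with $\dim E_i=i$. Let $\fl(Q)$ be the number of flags. The \emph{flip} at $i$ is the involution which replaces $E_i$ by the only other possible face. An immediate induction shows:
\begin{enumerate}[(F1)]
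\item flipping at $i,i+1,\dots,k-1$ in turn gives a flag whose facet contains $E_{i-1}$ but not $E_i$;
\item flipping at $i-1,\dots,0$ in turn gives a flag whose vertex lies in $E_i\setminus E_{i-1}$.
\end{enumerate}
For a lattice polytope $Q$ of dimension $k$, let $a(Q)\geq1$ be $k!$ times its volume relative to the lattice in its affine hull. The next lemma is Andrews' theorem for flags \cite{And,KoS,BL}. We go through the induction of Konyagin and Sevast'yanov because we need the dependence on $k$.

\begin{lemma}\label{lemAndrews}
For $k\geq1$ we have $\fl(Q)\leq(2k)^{Ck}a(Q)^{(k-1)/(k+1)}$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. Let $k\geq2$ and $a=a(Q)$; in this proof $\lesssim$ hides a factor $k^C$. By John's theorem there is a Euclidean structure in which the lattice has covolume $1$ and $Q$ lies between concentric balls of radii $r$ and $kr$. Then $r\gtrsim a^{1/k}$, and the surface area of $Q$ is at most $k\vol(Q)/r$. A facet $F$ with primitive outer normal $z_F$ in the dual lattice has area $a(F)|z_F|/(k-1)!$. Hence
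\[\sum_Fa(F)|z_F|\leq a/r\lesssim a^{(k-1)/k}.\]

Let $u$ be a shortest lattice vector. Let $F_1,\dots,F_h$ be the facets not parallel to $u$, ordered by the length of their normals $z_j$. If the facet of a flag is parallel to $u$, take the least $i\geq1$ with $E_i$ parallel to $u$ and apply (F1). The new facet is not parallel to $u$. For fixed $i$ this map is injective, so $\fl(Q)\leq k\sum_j\fl(F_j)$.

We have $|z_j|\geq1/|u|$. By transference the dual lattice has covering radius at most $k|z_j|/2$. Counting its points in the ball of radius $|z_j|$ gives $j\leq((k+2)|z_j|)^k$. Therefore $\sum_ja(F_j)j^{1/k}\lesssim a^{(k-1)/k}$, and in particular $h\lesssim a^{(k-1)/(k+1)}$. By H\"older's inequality,
\begin{align*}
\sum_ja(F_j)^{\frac{k-2}k}&\leq\Big(\sum_ja(F_j)j^{\frac1k}\Big)^{\frac{k-2}k}\Big(\sum_jj^{-\frac{k-2}{2k}}\Big)^{\frac2k}\\
&\lesssim a^{\frac{(k-1)(k-2)}{k^2}}h^{\frac{k+2}{k^2}}\lesssim a^{\frac{k-1}{k+1}}.
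\end{align*}
So the constant grows by at most a factor $k^C$ in the step from $k-1$ to $k$.
\end{proof}

\subsection{Perfect Points and Short Vectors}

Integrality is not used in this subsection, so its results hold for all lattices in $X_n$. A \emph{pair} $(x,z)$ consists of a perfect point $x$ and a shortest non-zero vector $z$ of $L_x$. It is of the \emph{first kind} if $x\in\R z$ or if $\Phi(z,d)=0$ for some $d\in M(x)$. Otherwise it is of the \emph{second kind}.

\begin{lemma}\label{lemFlat}
Let $(x,z)$ be a pair and $\mu=\mu(x)$.
\begin{enumerate}[(i)]
\item We have $\mu\geq1/\sqrt2$ and $1/(\sqrt2\mu)\leq|z|_x\leq3n/(2\mu)$.
\item If $|z|_x\geq3/\mu$, then $\lambda_2(L_x)\leq4n/\mu$.
\item If the pair is of the second kind, then $\lambda_2(L_x)\lesssim1/\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors of $M(x)$ span $\V$ and have length at most $\sqrt2\mu$. Some $n$ of them have determinant at least $1$ in absolute value, and one of them pairs with $z$ to a non-zero integer. This gives the lower bounds in (i). The cap $K=\{u\in\overline\calC\mid\sigma(x,u)\leq\mu\}$ has no point of $L^\#$ in its interior, and it contains the open ball $B$ of radius $\mu/3$ about $\frac23\mu x$. Transference gives the upper bound.

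Suppose that a hyperplane $\Phi(z,\cdot)=b$ with $b\in\Z$ contains an open $(n-1)$-ball of radius $\rho$ interior to $K$. As $z$ is primitive, the hyperplane contains lattice points. So $L^\#\cap z^\perp$ has covering radius at least $\rho$. Its dual is isometric to the orthogonal projection of $L_x$ along $z$. Lifting a shortest vector of this projection we get
\begin{equation}\label{eqLam2}
\lambda_2(L_x)\leq n/(2\rho)+|z|_x/2.
\end{equation}
In (ii) the hyperplanes have spacing at most $\mu/3$, so we can take $\rho=\mu/6$.

In (iii) the form $\Phi(z,\cdot)$ is non-constant on $M(x)$ and has no zero there. So it takes three integer values $b_-<b<b_+$ on $M(x)\cup\{0\}\subset K$. Say its value at the centre of $B$ is at least $b$; the other case is symmetric. Shrink $B$ towards a point of $K$ with value $b_-$ until its centre has value $b$. Since $|\Phi(z,\cdot)|\lesssim1$ on $K$, the new radius is $\gtrsim\mu$, and \eqref{eqLam2} applies.
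\end{proof}

We give a perfect point the weight $w(x)=\fl(F_x)$. This is at least the number of facets of $F_x$.

\begin{lemma}\label{lemLocal}
Let $(x,z)$ be a pair, $\mu=\mu(x)$ and $1\leq R\lesssim1$. Then
\[\sum_{y\in P,\ \sigma(x,y)\leq R}w(y)\ll\mu^{n-2}.\]
For a pair of the second kind the sum is $\ll\mu^{n-2-2/(n-1)}$.
\end{lemma}

\begin{proof}
For $y$ in the sum and $d\in M(y)$ we have $\sigma(x,d)\leq2R\mu(y)\leq4R^2\mu$. Put $Y=\{d\in D\mid\sigma(x,d)\leq8R^2\mu\}$. Then $Q=\conv Y$ has dimension $n$ and the $F_y$ are distinct facets of $Q$. So it suffices to bound $\fl(Q)$.

By Lemma \ref{lemFlat}, $L_x$ has $j$ independent vectors of length $\lesssim1/\mu$, with $j=1$ in general and $j=2$ for the second kind. They take $\lesssim1$ values on $Y$. Thus $Y$ lies in $\lesssim1$ translates of one subspace of dimension $n-j$. Call the convex hulls of the corresponding parts of $Y$ the slices.

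Given a flag $(E_i)$ of $Q$, choose vertices $d_i\in E_i\setminus E_{i-1}$ for $0\leq i<n$, where $E_{-1}=\emptyset$. Let $Q_i$ be the slice containing $d_i$, and put $Q^*=Q_0+\dots+Q_{n-1}$. Choose linear forms $\psi_{n-1},\dots,\psi_0$ exposing $E_{n-1},\dots,E_0$. We take each so close to the preceding one that the faces $E_i^*$ which they expose on $Q^*$ are nested. The face $E_i^*$ determines the faces which $\psi_i$ exposes on the summands. For $l\leq i$ these are the sets $Q_l\cap E_i$, and together they span the affine hull of $E_i$. So the flag is determined by the sequence $(Q_i)$ and the chain $(E_i^*)$. There are $\ll1$ sequences, and for each of them at most $4^n\fl(Q^*)$ chains.

After a lattice translation, $Q^*$ contains $0$, has dimension $k\leq n-j$ and lies in a ball of radius $\lesssim\mu$. Adjoin $n-k$ vectors of $M(x)$ to obtain an iterated pyramid of dimension $n$ over $Q^*$. Its normalized volume is at least $a(Q^*)$, whence $a(Q^*)\ll\mu^n$. Lemma \ref{lemAndrews} and $\mu\geq1/\sqrt2$ give
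\[\fl(Q^*)\ll\mu^{n(n-j-1)/(n-j+1)}.\]
For $j=1,2$ these are the two exponents claimed.
\end{proof}

\subsection{Shadows}

The \emph{shadow} of a pair is the set
\[S(x,z)=\{o\in\HH\mid\sigma(x,o)\leq8\mu(x),\ |\Phi(z,o)|\geq1\}.\]
By Lemma \ref{lemFlat}(i),
\begin{equation}\label{eqShort}
|z|_o\leq24n\ \text{ for }o\in S(x,z),\qquad|\Phi(z,z)|\leq3n^2/\mu(x)^2.
\end{equation}

\begin{lemma}\label{lemVol}
We have $\vol S(x,z)\gg\mu(x)^{n-2}$.
\end{lemma}

\begin{proof}
Let $\mu=\mu(x)$. After a change of sign, $z=-\alpha x+z'$ with $\alpha\geq0$ and $z'\perp x$. Consider $o=x\cosh t+u\sinh t$, where $u\perp x$ is a unit vector with $\Phi(z',u)\geq|z'|_x/2$ and where $3\mu\leq\sinh t\leq6\mu$. Then $\cosh t\leq8\mu$ and $\Phi(z,o)\geq\frac12|z|_x\sinh t\geq1$. The vectors $u$ fill at least a spherical cap of radius $\pi/3$, and the volume element is $\sinh^{n-2}t\,dt\,du$.
\end{proof}

\begin{lemma}\label{lemOverlap}
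Let $(x,z)$ and $(y,z)$ be pairs with the same vector $z$, whose shadows meet, and let $\mu(x)\leq\mu(y)$. Then $\sigma(x,y)\lesssim\mu(y)/\mu(x)$. If $(x,z)$ is of the first kind, then also $\mu(y)\lesssim\mu(x)$.
\end{lemma}

\begin{proof}
We use one observation twice. Let $o\in\HH$ and $\zeta,u\in\V$ satisfy
\[|\Phi(\zeta,o)|\gtrsim1,\qquad|\Phi(u,o)|\lesssim1,\qquad|\Phi(\zeta,\zeta)|,\ |\Phi(\zeta,u)|,\ |\Phi(u,u)|\lesssim\eps^2.\]
Then $u=\beta\zeta+u'$ with $u'\perp o$ and $|\beta|\lesssim1$. Expanding gives $|\Phi(\zeta,u')|\lesssim\eps^2$ and $|u'|_o^2=\Phi(u',u')\lesssim\eps^2$.

Take $o$ in both shadows, $\zeta=z$ and $\eps=1/\mu(x)$. By Lemma \ref{lemFlat}(i) the observation applies to $u_1=x/\mu(x)$ and to $u_2=y/\mu(y)$. The Cauchy--Schwarz inequality on $o^\perp$ then gives $|\Phi(u_1,u_2)|\lesssim\eps^2$. This is the first claim.

If $x\in\R z$, then $|z|_y\geq|z|_x$, and the second claim follows from Lemma \ref{lemFlat}(i). Otherwise there is $d\in M(x)$ with $\Phi(z,d)=0$. Put $\eps=\mu(x)/\mu(y)$; we may assume $\eps\leq1/(4n)$. For $\zeta=\mu(x)z$ we have $|\Phi(\zeta,\zeta)|\leq3n^2\eps^2$ by \eqref{eqShort} for $y$. Hence
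\[2\Phi(\zeta,x)^2=|\zeta|_x^2-\Phi(\zeta,\zeta)\geq\tfrac12-\tfrac3{16}.\]
For $u=\eps y$ we have $|\Phi(u,x)|\lesssim1$ by the first claim, and $|\Phi(\zeta,u)|\leq\eps\mu(x)|z|_y\lesssim\eps^2$. So the observation applies at the point $x$, and
\[\mu(x)=\eps\mu(y)\leq\sigma(u,d)=\sigma(u',d)\leq|u'|_x|d|_x\lesssim\eps\mu(x).\]
Thus $\eps\gtrsim1$.
\end{proof}

For $T>0$ put
\begin{gather*}
W_T=\sum_{x\in P/\Omega,\ \mu(x)\geq T}w(x),\\
N_T(o)=\#\{0\neq z\in L\mid|z|_o\leq24n,\ |\Phi(z,z)|\leq3n^2/T^2\}.
\end{gather*}
Then $W:=W_{1/2}$ is the total weight of $P/\Omega$, and $p(L)\leq e(L)\leq W$.

\begin{proposition}\label{propShadow}
We have $W_T\ll\int_{\HH/\Omega}N_T(o)\,do$.
\end{proposition}

\begin{proof}
Fix $o$ and $z$. We claim that the sum of $w(x)\mu(x)^{2-n}$ over all pairs $(x,z)$ with $o\in S(x,z)$ is $\ll1$.

By Lemma \ref{lemOverlap}, any two such pairs $(x,z),(y,z)$ of the first kind satisfy $\mu(y)\lesssim\mu(x)$ and $\sigma(x,y)\lesssim1$. By Lemma \ref{lemLocal} they contribute $\ll1$ in total. Sort the pairs of the second kind by the integer $i\geq-1$ with $2^i\leq\mu(x)<2^{i+1}$. Within one class we again have $\sigma(x,y)\lesssim1$, so the class contributes $\ll2^{-2i/(n-1)}$. Summing over $i$ proves the claim.

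Together with \eqref{eqShort} this gives
\[\sum_{(x,z),\ \mu(x)\geq T}w(x)\mu(x)^{2-n}\,\mathbf 1_{S(x,z)}(o)\ll N_T(o).\]
Integrate over $\HH/\Omega$ and unfold. By Lemma \ref{lemVol} the left side becomes $\gg\sum w(x)/|\Omega_x|$, summed over the $x\in P/\Omega$ with $\mu(x)\geq T$. Finally $|\Omega_x|\ll1$.
\end{proof}

\subsection{Size of the Residue Class Graph}

In this subsection $n$ is fixed, and the constants in $O(\cdot)$ may depend on it.

\begin{proposition}\label{propTail}
We have $W=O(v)$. There is $\delta'>0$ such that $W_T=O(vT^{-1/3})$ for $2\leq T\leq v^{\delta'}$.
\end{proposition}

\begin{proof}
Let $\calE_T\subset X_n$ be the set of $(L,o)$ which satisfy at least one of the following conditions:
\begin{itemize}
\item $\lambda_1(L_o)<T^{-1/n}$ or $\lambda_1(L_o^\#)<T^{-1/n}$;
\item some $0\neq z\in L$ has $|z|_o\leq32nT^{1/n}$ and $|\Phi(z,z)|\leq3n^2/T^2$.
\end{itemize}
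A perturbation of size $\eta=T^{-3}$ only changes the constants in these conditions. By the mean value formula, the $\eta$-neighbourhood of $\calE_T$ has $m$-measure $O(1/T)$. Apply Theorem \ref{theoEMV} to the indicator function of the complement of $\calE_T$. For small $\delta'$ it gives
\[m_L(\calE_T)=O(T^{-1}+T^{3\kappa}v^{-\delta})=O(1/T).\]

Let $n\geq4$. We have $N_T\leq N$, and $N_T$ vanishes outside $\calE_T$ for $T\geq2$. Both claims follow from Proposition \ref{propShadow}, Theorem \ref{theoEMM} and H\"older's inequality.

Let $n=3$. The cone over $F_x$ meets $\HH$ in a polygon $\Pi_x$ with $w(x)/2$ vertices, some of which may be ideal. By the Gauss--Bonnet formula, $w(x)$ is at most a constant times the sum of the area and the angles of $\Pi_x$. The vertices of $F_x$ are extreme points of $\conv D$. Let $d\neq d'$ be two extreme points in $\calC$, with $\sigma(d,d)\geq\sigma(d',d')$. Their rays have distance greater than $\log2$, since otherwise $2d-d'\in D$ and $d$ would be a midpoint. So the discs of radius $1/3$ about the finite vertices are disjoint. The angles at each vertex add up to at most $2\pi$. Hence
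\[W_T=O(\vol(U_T/\Omega)),\]
where $U_T$ is the $1$-neighbourhood of the union of the $\Pi_x$ with $\mu(x)\geq T$. In particular $W=O(v)$.

For a pair $(x,z)$ and $o\in\Pi_x$, inequality \eqref{eqCone} and Lemma \ref{lemFlat}(i) give $|z|_o\lambda_1(L_o^\#)\leq3\sqrt2\,n$. Within distance $1$ of $\Pi_x$ this product is at most $3\sqrt2\,e^2n<32n$. Thus $(L,o)\in\calE_T$ for all $o\in U_T$, and $W_T=O(v/T)$.
\end{proof}

\begin{theorem}\label{theoAsym}
For every $n\geq3$ there are $c_n,c_n',\delta_n>0$ such that all integral hyperbolic lattices $L$ of rank $n$ satisfy
\[p(L)=c_nv(L)+O_n(v(L)^{1-\delta_n}),\qquad e(L)=c_n'v(L)+O_n(v(L)^{1-\delta_n}).\]
Here $c_n$ is the mean number of perfect points per unit volume of $\HH$ for a random lattice in $(X_n,m)$.
\end{theorem}

\begin{proof}
Since $W=O(v)$, we may assume that $v$ is large. Let $f(x)$ be either $1$ or the number of facets of $F_x$. For $T\geq2$ define a function on $X_n$ by
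\[\varphi_T(L,o)=\frac1b\sum_{x\in P,\ \dist(x,o)<1,\ \mu(x)<T}f(x),\]
where $b$ is the volume of a unit ball in $\HH$. By Lemmas \ref{lemFlat} and \ref{lemLocal}, $\varphi_T=O(T^{n-2})$, and $1/\lambda_1=O(T)$ on its support. Unfolding gives
\[v\cdot m_L(\varphi_T)=\sum_{x\in P/\Omega,\ \mu(x)<T}f(x)/|\Omega_x|.\]

We first show that $\varphi_T$ is rarely changed by a small perturbation, of size $\eta$. Use the perturbation to identify the two lattices, and likewise their duals. The integers $\sigma(y,d)$ with $y\in L$, $d\in L^\#$ then stay the same. A point $x$ in the sum is orthogonal to $n-1$ independent differences of minimal vectors. So it lies on the ray of a primitive $y\in L$ with $|y|_o=O(T^{n-1})$, and $\mu(x)=k/\sqrt{\sigma(y,y)}$ with a positive integer $k=O(T^n)$. Only vectors $d$ with $|d|_o=O(T)$ matter for its minimum. Whether $y$ contributes, and how much, can therefore change only if one of the numbers
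\[\sigma(d,d),\qquad\sigma(y,o)^2-\cosh^2(1)\,\sigma(y,y),\qquad\sigma(y,y)-k^2/T^2\]
passes through zero, for non-zero $d$, $y$ and $k$ in these ranges. That number is then $O(\eta T^{2n})$. The mean value formula yields $m(\varphi_T^+-\varphi_T^-)=O(T^A\eta)$ for some $A=A(n)$.

Next suppose that a point $x$ in the sum has a non-trivial stabilizer. This group moves some $d\in M(x)$ to another $d'\in M(x)$. So $L^\#$ contains independent vectors $d,d'$ of length $O(T)$ with $\Phi(d,d)=\Phi(d',d')$. By the mean value formula for pairs, the $\eta$-neighbourhood of this condition has measure $O(T^A\eta)$, after increasing $A$. Apply Theorem \ref{theoEMV} to the product of $\varphi_T$ with the indicator function of the condition. Increasing $A$ again, the classes with $\mu(x)<T$ and $\Omega_x\neq1$ have total $f$-weight $O(vT^A(\eta+\eta^{-\kappa}v^{-\delta}))$.

Now take $\eta$ to be a small constant times $T^{-A-1}$. Let $X(L)$ be $p(L)$ or $e(L)$, according to the choice of $f$. A class $x$ contributes at most $f(x)$ to $X(L)$, and exactly $f(x)$ if $\Omega_x=1$. Theorem \ref{theoEMV} and Proposition \ref{propTail} give a $\delta''>0$ such that
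\[X(L)/v=m(\varphi_T)+O(T^{-1/3})\qquad\text{for }2\leq T\leq v^{\delta''}.\]
The number $m(\varphi_T)$ does not depend on $L$, and $v(L)$ takes arbitrarily large values. Hence $m(\varphi_T)=c+O(T^{-1/3})$ for a finite constant $c$. Choosing $T=v^{\delta''}$ proves the two formulas.

It remains to see that $c>0$. If $L^\#$ has a basis in $\calC$ on which $\sigma(o,\cdot)$ is constant, then $o$ is perfect. For the same reason all nearby lattices have a perfect point near $o$. So $m(\varphi_T)>0$ for large $T$, and $m(\varphi_T)$ increases with $T$.
\end{proof}

\subsection{Dependence on the Rank}

The constants in Theorems \ref{theoEMV} and \ref{theoEMM} depend on $n$. For large rank the following estimate takes their place.

\begin{lemma}\label{lemTheta}
For $n\geq9$ and $t\geq1$,
\[\frac1v\int_{\HH/\Omega}\sum_{0\neq z\in L}e^{-\pi t|z|_o^2}\,do\leq Ct^{-n/4}.\]
\end{lemma}

\begin{proof}
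We use Theorem \ref{theoSiegel}. Let $s_1,\dots,s_n$ be the elementary divisors of the Gram matrix of $\Delta\Phi$, so that $\prod s_i=\Delta^n$. Let $r=a/q$ be in lowest terms with $q>0$. Squaring the Gauss sum shows that $|\gamma(r)|^2$ is at most the density of those $h\in L$ with $r\Delta\Phi(h,L)\subset\Z$. This density is $\prod_i\gcd(q,s_i)/q$. For $a\neq0$ we also have
\[(t^2+\Delta^2r^2)^{-n/4}\leq(t\Delta|r|)^{-n/4}=t^{-n/4}|a|^{-n/4}\prod_i(q/s_i)^{1/4}.\]
The term $r=0$ has modulus $t^{-n/2}$. After summation over $a$, the others contribute at most $Ct^{-n/4}$ times
\[\sum_{q\geq1}\prod_i\Big(\frac{\gcd(q,s_i)^2}{qs_i}\Big)^{1/4}=\prod_{\ell\text{ prime}}\ \sum_{k\geq0}\ell^{-G_\ell(k)/4},\qquad G_\ell(k)=\sum_i|k-\operatorname{ord}_\ell s_i|.\]
If $k_0$ minimizes $G_\ell$, then $2G_\ell(k)\geq G_\ell(k)+G_\ell(k_0)\geq n|k-k_0|$. So the factor at $\ell$ is at most $1+2\sum_{j\geq1}\ell^{-9j/8}$. The product of these numbers converges.
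\end{proof}

\begin{theorem}\label{theoUnif}
There is an absolute constant $C$ such that every integral hyperbolic lattice of rank $n\geq3$ satisfies
\[C^{-n}n^{n/2}v(L)\leq p(L)\leq e(L)\leq W\leq n^{Cn}v(L).\]
\end{theorem}

\begin{proof}
For each fixed $n$ this follows from Proposition \ref{propTail}, Theorem \ref{theoAsym} and $p(L)\geq1$. So we may assume that $n$ exceeds a large absolute constant.

A ball of radius $24n$ is covered by $\ll1$ balls of radius $1/2$. Each of these contains at most as many lattice points as the unit ball about $0$. Hence $N(L,o)\ll\sum_{z\in L}e^{-\pi|z|_o^2}$. The upper bound follows from Proposition \ref{propShadow} and Lemma \ref{lemTheta}.

Call $o\in\HH$ \emph{good} if $\lambda_1(L_o)$ and $\lambda_1(L_o^\#)$ are both at least $\sqrt n/10$. Lemma \ref{lemTheta} also applies to $L^\#$, which is similar to an integral lattice with the same group $\Omega$. Taking $t=e$, the points which are not good form a proportion at most $2C\exp(\pi en/100-n/4)$ of $\HH/\Omega$. This is less than $1/2$.

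Let $o$ be good. Choose a pair $(x,z)$ such that $o$ lies in the cone over $F_x$, and put $s=\sigma(x,o)$ and $\mu=\mu(x)$. By \eqref{eqCone}, $\mu\geq s\sqrt n/15$. If $|z|_x<3/\mu$, then $|z|_o\leq6s/\mu\leq90/\sqrt n$, which is impossible for $n>900$. So Lemma \ref{lemFlat}(ii) gives two independent vectors of $L_x$ of length at most $4n/\mu$. In passing from $x$ to $o$, areas grow by at most the factor $2s$. In $L_o$ the two vectors therefore span a parallelogram of area at most
\[32sn^2/\mu^2\leq7200\,n/s.\]
This area is at least $\frac{\sqrt3}2\lambda_1(L_o)^2\geq n/200$. Hence $s$ is bounded by an absolute constant.

Thus balls of one fixed radius about the $p(L)$ classes of perfect points cover half of $\HH/\Omega$. Each of them has volume at most $C^nn^{-n/2}$.
\end{proof}

\section{Performance of the algorithm}\label{secPer}

\subsection{Running time}

Algorithm 2.2 of \cite{Mer} runs through its main loop $p(L)$ times and tests $e(L)$ neighbours in total. Theorems \ref{theoAsym} and \ref{theoUnif} therefore count its steps. To bound bit operations as well, we let the walk run over flags instead of perfect points.

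\begin{theorem}
Given a Gram matrix of $L$ of bit length $\ell$, generators of $\Aut(L)$ can be computed, as a straight-line program in integral matrices, with $n^{O(n)}v(L)\,\ell^{O(1)}$ bit operations. The implied constants are absolute.
\end{theorem}

\begin{proof}
Put $\Delta=|\det L|^{1/n}$ and let $(x,z)$ be a pair. If $\Phi(z,z)\neq0$, then $|z|_x^2\geq1/\Delta$. Otherwise one of $\pm\Delta z$ lies in $D$, so $\mu(x)\leq\Delta|z|_x$. In both cases Lemma \ref{lemFlat}(i) gives $\mu(x)\leq2n\sqrt\Delta$. The computations below use the original rational Gram matrix of the dual lattice.

A \emph{chamber} is a flag of some $F_x$, together with $E_{n-1}=F_x$. Its flip at $n-1$ passes to the neighbour across $E_{n-2}$. Under the $n$ flips the chambers form a connected graph with at most $W$ classes modulo $\Omega$. By (F2) a chamber determines linearly independent vertices $d_i\in E_i\setminus E_{i-1}$. There is a unique basis of $L^\#$ in which they form a matrix in Hermite normal form. Call this matrix, together with the Gram matrix of the basis, the \emph{key} of the chamber. Two chambers are equivalent exactly if their keys agree, and the base change is then the unique element of $\Omega$ between them. By the bound on $\mu(x)$, keys have length $\ell^{O(1)}$.

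Let $o$ lie on the ray of a rational vector in $\calC$ of bit length $\ell^{O(1)}$. If the cone over $F_x$ contains $o$, then \eqref{eqCone} gives $\sigma(o,d)\leq2\mu(x)^2/\mu(o)$ for all $d\in M(x)$. So all such $F_x$ are facets of $Q=\conv\{d\in D\mid\sigma(o,d)\leq R\}$ for a suitable $R$ with $\log R=\ell^{O(1)}$. Integer feasibility for a bounded convex set with a separation oracle takes time $n^{O(n)}$ times a polynomial \cite[Chapter 7]{Dad}. By bisection the same holds for linear optimization over $Q$. Polynomially many such optimizations suffice to find a facet through the first point of $Q$ on a given ray, and a flag of that facet \cite[Chapter 6]{GLS}. This gives a first chamber. A flip amounts to minimizing a quotient of two affine forms over the vertices of a face, and is again done by bisection. For the flips of a chamber we work in its own basis and take $o$ on the ray of $d_0+d_1$, which lies in $\calC$ and in the cone over $E_{n-2}$.

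Now search through the keys, storing them in a dictionary and recording the base change for each flip. Each edge outside the search tree gives an element of $\Omega$, namely the product of the base changes along the corresponding closed path. These elements generate $\Omega$, because $\Omega$ acts freely on the vertices of a connected graph. Add $-1$ and apply Theorem \ref{theoUnif}.
\end{proof}

\subsection{The Watson Process}

In \cite[Section 3.5]{Mer} it is expected, without proof, that the Watson lattice $L'$ of $L$ has fewer classes of perfect points. Put $\iota=[\Aut(L'):\Aut(L)]=v(L)/v(L')$. Theorem \ref{theoUnif} gives
\[n^{-Cn}\iota\leq p(L)/p(L')\leq n^{Cn}\iota.\]
By Theorem \ref{theoAsym} the quotient is $(1+o(1))\iota$ as $v(L')\to\infty$ in fixed rank. So the saving is measured by the index.

\subsection{Examples}

\begin{example}
Let $L$ have Gram matrix $\operatorname{diag}(-d,1,\dots,1)$. For $d=1$ and for odd primes $d$ the covolume is computed in \cite{RT1,RT2}. For fixed $n$ and prime $d$ it has exact order $d^{(n-1)/2}$, and hence so has $p(L)$. For $d=1$, Mertens finds at most two classes of perfect points for $n\leq8$. Theorem \ref{theoUnif} and Stirling's formula give
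\[\log p(L)=\frac{n^2}4\Big(\log\frac n{2\pi}-\frac32\Big)+O(n\log n).\]
\end{example}

\begin{example}
The condition $n\geq3$ cannot be dropped. Let $k\geq3$, and let $L^\#$ have a basis $d_0,d_1\in\calC$ whose Gram matrix is a negative multiple of $\left(\begin{smallmatrix}2&k\\k&2\end{smallmatrix}\right)$. Define $d_i$ for $i\in\Z$ by $d_{i-1}+d_{i+1}=kd_i$. The polytopes $F_x$ are the segments $[d_i,d_{i+1}]$, and the shift of indices is an automorphism. So $p(L)=1$, whereas $v(L)=\frac12\operatorname{arcosh}(k/2)$ is unbounded.
\end{example}

\end{document}
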